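# Rigorous Bounds on the Timing Jitter of Dispersion-Managed Communication Systems

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that dispersion management lowers the Gordon-Haus jitter of every ground state of the path-averaged Nonlinear Schrödinger (NLS) equation, for every lossless two-step map, every pulse energy and every anomalous mean dispersion. No pulse shape is assumed. Let $R$ be the long-distance jitter variance divided by that of the ordinary soliton with the same energy and mean dispersion, and let $S_0$ be the map strength. Then

$$(1+100S_0^2)^{-1/2}\le R\le(1+S_0^2/4)^{-1/2}<1 .$$

We also obtain explicit bounds on the energy enhancement, and the upper bound 1.76 on the critical map strength, whose Gaussian estimate is 1.66. For strongly managed lossy lines, $R$ is of order $1/S_0$ wherever the amplifiers are placed.

## I. Introduction

The amplifiers of a soliton transmission line add noise to the signal. The noise shifts the frequency of each pulse, and dispersion converts this shift into a random arrival time. Gordon and Haus showed that the variance of this jitter grows as the cube of the distance [1].

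Simulations indicate that a soliton in a Dispersion Managed System (DMS) carries more energy than an ordinary soliton of the same width and mean dispersion [2], and so suffers less jitter [3]. The enhancement has been calculated by perturbation theory for weak maps [4] and with trial pulse shapes [5,6]. The jitter has been calculated for Gaussian pulses [7] and by the moment method [8,9]. Zen et al. [10] recovered the reduction, for chosen parameters, with an Artificial Neural Network (ANN) trained to a mean squared error of order 0.01.

None of these methods controls its error at a general map strength, and the rigorous literature treats other questions. It gives the existence and decay of managed solitons [11–13], a necessary condition for their existence at normal mean dispersion [14], jitter tails at constant dispersion [15], and ANN error bounds for the unmanaged equation [16]. To our knowledge, neither the energy enhancement nor the jitter reduction has been proved for maps of arbitrary strength.

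The purpose of this paper is to prove both, with explicit constants and with the correct order for weak and for strong maps. We work to first order in the noise and in the path-averaged limit [17], where the map period is short. The new step is to bound the increase of the interaction Morawetz action [18,19] across the map from below, using the second variation of the ground state.

The second part of the paper sets up the model and derives three exact relations. The third part applies them to the jitter, and the last part gives the conclusions.

## II. Variational Method for the Periodic Dispersion NLS Equation

The pulse obeys

$$i\psi_Z+\frac{\sigma(Z)}2\psi_{TT}+\gamma(Z/P)|\psi|^2\psi=i\epsilon\sqrt P\sum_n\delta(Z-Z_n)\zeta_n(T),\qquad \sigma(Z)=\bar\sigma+\frac{\sigma_0(Z/P)}{P}. \tag{1}$$

Here $P$ is the map period and $\bar\sigma>0$ is the mean dispersion. The function $\sigma_0$ is 1-periodic, piecewise constant and nowhere zero, with mean zero. The map is *two-step* if one period consists of two fibers. The power profile $\gamma$ is 1-periodic, positive and bounded, with mean one. The line is *lossless* if $\gamma=1$, as in the equation of [10]. The amplifiers sit at $Z_n=(n+z_a)P$, and the $\zeta_n$ are independent complex white noises.

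We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R)$, and set $p=-i\partial_T$ and $U(r)=e^{-irp^2/2}$. Let $D$ be the primitive of $\sigma_0$ whose range is a symmetric interval $[-s,s]$. The path average is

$$\langle h\rangle=\int_0^1h(D(z))\gamma(z)\,dz=\int h(r)w(r)\,dr,$$

where $w$ is a bounded probability density on $[-s,s]$. For a lossless two-step map, $w=1/(2s)$.

A *ground state* is a minimizer in $H^1$ of

$$E(f)=\bar\sigma\|f'\|^2-\big\langle\|U(r)f\|_4^4\big\rangle \tag{2}$$

at fixed pulse energy $N=\|f\|^2$. One exists for all $\bar\sigma,N>0$ and every compactly supported density $w$ [12, Theorem 1.1]. We do not need uniqueness. With $u=U(r)f$, a ground state solves

$$\omega f-\bar\sigma f''=2\big\langle U(-r)(|u|^2u)\big\rangle. \tag{3}$$

Wide pulses have $E<0$, so $\omega N=\langle\|u\|_4^4\rangle-E(f)>0$. Iterating (3) shows that $f$ lies in every $H^k$.

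We also need $Tf\in L^2$, which is known for lossless lines [13]. For the general case put $\eta=T(1+T^2/k^2)^{-1/2}$ with $k\ge1$. The commutator of $\eta$ with $\partial_T^2$ is bounded from $H^1$ to $L^2$ uniformly in $k$. By Duhamel's formula, so is its commutator with $U(r)$ for $|r|\le s$. Hence (3) gives $\omega\|\eta f\|\le2\sup_r\|\,|u|^2\eta u\|+C$. Outside a fixed interval we have $|u|^2\le\omega/4$ for all $|r|\le s$, so the right side is at most $\frac\omega2\|\eta f\|+C'$. Letting $k\to\infty$ proves the claim.

Let $\Pi(f)=(f,pf)$ and $Y(f)=(f,Tf)$. Multiplication by $e^{-i\Pi T/N}$ leaves the quartic term of (2) unchanged and lowers $E$ by $\bar\sigma\Pi^2/N$. A ground state therefore has $\Pi=0$, and we translate it so that $Y=0$. Its root mean square bandwidth is $\beta=\|f'\|/\|f\|$.

The jitter formula is that of the moment method [8,9]. We derive it here to fix its meaning. Launch $\psi(0)=U(D(0))f$, take $L/P$ to be an integer, and define the arrival time $\tau=Y(\psi(L))/\|\psi(L)\|^2$. Project each $\zeta_n$ onto finitely many Hermite functions, with independent standard complex Gaussian coefficients. The limits are taken in this order: $\epsilon\to0$, removal of the projection, and $P\to0$.

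Write $\psi=U(D(Z/P)+\bar\sigma Z)v$. Between amplifiers, $v$ solves an ordinary differential equation in $X=\{v\in H^1:Tv\in L^2\}$. Its right side is Lipschitz on bounded sets, uniformly in $P$. By (3), the function $v_0=e^{i\omega Z/2}U(-\bar\sigma Z)f$ solves it up to a residual $e^{i\omega Z/2}U(-\bar\sigma Z)G(Z/P)$. Here $G$ is periodic, has mean zero, and has precompact range in $X$. The integral of the residual thus tends to zero uniformly on $[0,L]$ as $P\to0$. By Gronwall's inequality, the noiseless solution converges to $v_0$ in $X$.

Between amplifiers, $\Pi$ is constant and $Y_Z=\sigma\Pi$. With $A_n=T+p\int_{Z_n}^L\sigma\,dZ$, this gives

$$Y(\psi(L))=\sum_n\Big[2\epsilon\sqrt P\,\mathrm{Re}\big(A_n\psi(Z_n-),\zeta_n\big)+\epsilon^2P\,(A_n\zeta_n,\zeta_n)\Big].$$

As $\epsilon\to0$, therefore, $\tau/\epsilon$ converges almost surely to a centered Gaussian variable. When the projection is removed, its variance tends to $2PN^{-2}\sum_n\|A_n\psi(Z_n)\|^2$, evaluated on the noiseless solution. We now use $U(-r)TU(r)=T+rp$ and let $P\to0$, which gives

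$$\mathrm{Var}\,\tau=\frac{2\epsilon^2}{N^2}\int_0^L\big\|\big(T+[D(0)+\bar\sigma z]\,p\big)f\big\|^2dz=\frac{2\epsilon^2\bar\sigma^2\beta^2}{3N}L^3+O(L^2). \tag{4}$$

The same formula holds for the ordinary sech soliton, which has $N=\sqrt{12}\,\bar\sigma\beta$. We therefore define

$$\theta=\frac{\sqrt{12}\,\bar\sigma\beta}{N},\qquad S=s\beta^2,\qquad S_0=\frac{sN^2}{12\bar\sigma^2},\qquad\text{so that } S=\theta^2S_0 . \tag{5}$$

Compared with the ordinary soliton of equal energy and mean dispersion, the $L^3$ term of (4) is multiplied by $R=\theta^2$. At equal bandwidth and mean dispersion it is multiplied by $\theta$, and $1/\theta$ is the energy enhancement factor. The map strength $S$ is measured with the bandwidth of the actual pulse, while $S_0$ contains only design parameters.

Now put $f(T)=\sqrt{N\beta}\,\phi(\beta T)$ and use $\beta^2r$ as the new variable $r$. The average $\langle\cdot\rangle$ then runs over $[-S,S]$. We have $\|\phi\|=\|\phi'\|=1$, and $\phi$ minimizes

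$$\mathcal E(\chi)=\frac\theta2\|\chi'\|^2-\langle q_\chi\rangle,\qquad q_\chi(r)=\sqrt3\,\|U(r)\chi\|_4^4, \tag{6}$$

on the sphere $\|\chi\|=1$. From here on, let

$$u=U(r)\phi,\qquad \rho=|u|^2,\qquad j=\mathrm{Im}(u^*u_T),\qquad q=q_\phi,\qquad b=\langle q\rangle .$$

The method rests on the following three relations.

**(i).** The first concerns linear propagation. Define

$$M=\int_{-\infty}^T\rho\,dT'-\frac12,\qquad m(r)=\sqrt{12}\int Mj\,dT .$$

Since $M_T=\rho$, we have $\|Mu\|^2=1/12$ and $\sqrt{12}\int Mu^*u_T\,dT=-q+im$. The Cauchy-Schwarz inequality gives

$$q^2+m^2\le1. \tag{7}$$

This is the sharp Gagliardo-Nirenberg inequality $q\le1$ with the imaginary part retained. The local conservation laws are

$$\rho_r=-j_T,\qquad j_r=\big(\tfrac14\rho_{TT}-|u_T|^2\big)_T. \tag{8}$$

Together with $M_r=-j$ and $\rho|u_T|^2=j^2+\rho_T^2/4$, they give

$$q'=2\sqrt3\int\rho_Tj\,dT,\qquad m'=\sqrt3\int\rho_T^2\,dT\ge0. \tag{9}$$

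The second formula is the known interaction Morawetz identity [18,19].

**(ii).** The second relation says that, for a ground state, $m$ must increase at a definite rate:

$$\langle m'\rangle\ge b+\frac\theta2. \tag{10}$$

To prove it, put $\mathcal L(\chi)=\mathcal E(\chi)+\nu\|\chi\|^2$, where the multiplier $\nu$ makes $\phi$ a critical point. Varying the amplitude of $\phi$ gives $\nu=2b-\theta/2$. We then have $\mathcal L(\phi+h)=\mathcal L(\phi)+\mathcal H(h)+O(\|h\|_{H^1}^3)$, with

$$\mathcal H(h)=\frac\theta2\|h'\|^2+\nu\|h\|^2-\sqrt3\Big\langle\int\Big[2\rho|Uh|^2+4\big(\mathrm{Re}\,u^*Uh\big)^2\Big]dT\Big\rangle .$$

Set $\Lambda=\frac\theta2\|\phi''\|^2+\nu$ and $J=\sqrt3\langle\int j^2dT\rangle$. Translation invariance gives $\mathcal H(\phi')=0$, which by (9) reads

$$\Lambda=\tfrac32\langle m'\rangle+2J. \tag{11}$$

For any $\chi$ of unit norm, removing the mean frequency lowers $\mathcal E$ by $\frac\theta2\Pi(\chi)^2$. Minimality of $\phi$ therefore gives

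$$\mathcal L(\chi)-\mathcal L(\phi)\ge\tfrac\theta2\Pi(\chi)^2 .$$

Take $\chi=(\phi+t\,p\phi)/\sqrt{1+t^2}$. It has unit norm because $\Pi(\phi)=0$, and $\Pi(\chi)=2t+O(t^2)$. The terms of order $t^2$ give $\mathcal H(p\phi)\ge2\theta$, that is,

$$\Lambda-\tfrac12\langle m'\rangle-6J\ge2\theta. \tag{12}$$

Eliminating $J$ between (11) and (12) gives $2\langle m'\rangle\ge\Lambda+\theta$. Finally, $1=\|\phi'\|^2\le\|\phi\|\|\phi''\|$ implies $\Lambda\ge2b$. This proves (10).

**(iii).** The third relation bounds $b$ from below. Let $\|\chi\|=\|\chi'\|=1$, $\lambda>0$ and $r_0\in\mathbb R$. Comparing $\phi$ with $U(-r_0)[\sqrt\lambda\,\chi(\lambda T)]$ in (6) gives

$$b\ge\lambda\big\langle q_\chi\big(\lambda^2(r-r_0)\big)\big\rangle+\frac\theta2(1-\lambda^2). \tag{13}$$

We use two trial functions. The Gaussian $\chi=(2/\pi)^{1/4}e^{-T^2}$ has

$$q_\chi(r)=\frac{c}{\sqrt{1+4r^2}},\qquad c=\sqrt{3/\pi}. \tag{14}$$

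The function $\chi=(3/4)^{1/4}\,\mathrm{sech}(\sqrt3T)$ has $q_\chi(0)=1$. For this function, at $r=0$, we have $j=0$ and (8) gives $j_r=-\sqrt3(\rho^2)_T$. Hence $q_\chi''(0)=-12\int\rho\rho_T^2\,dT=-288/35$. Moreover, $q_\chi(r)$ is a positive multiple of

$$\int\hat\chi(k_1)\hat\chi(k_2)\hat\chi(k_3)\hat\chi(k_1-k_2+k_3)\cos\big[r(k_1-k_2)(k_3-k_2)\big]\,d^3k,$$

and $\hat\chi>0$. Since $\cos x\ge1-x^2/2$, it follows that

$$q_\chi(r)\ge1-\frac{144}{35}r^2\qquad\text{for all } r. \tag{15}$$

## III. Timing Jitter Analysis

### A. Reduction of Amplifier Induced Jitter

We first take $\langle\cdot\rangle$ to be the uniform average on $[-S,S]$. Define the decreasing function

$$g(S)=c\,\frac{\mathrm{arsinh}(2S)}{2S}.$$

**Result 1.** *For every lossless two-step map, all $\bar\sigma,N>0$, and every ground state,*

$$\big(\theta+g(S)\big)^2+S^2\big(\theta+2g(S)\big)^2\le4, \tag{16}$$

$$S<1.76,\qquad 1-25S^2\le\theta\le1-\frac{S^2}4, \tag{17}$$

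$$\frac1{\sqrt{1+100S_0^2}}\le R\le\frac1{\sqrt{1+S_0^2/4}}. \tag{18}$$

We begin with the values of $q$ at the fiber junctions. The function $t\mapsto\mathcal E(U(t)\phi)$ is stationary at $t=0$, so $q(S)=q(-S)$. Call this value $q_e$. The dilated pulse $\sqrt\lambda\,\phi(\lambda T)$ has

$$\mathcal E=\frac\theta2\lambda^2-\frac1{2S\lambda}\int_{-\lambda^2S}^{\lambda^2S}q\,dr .$$

Stationarity at $\lambda=1$ gives the Pohozaev identity

$$\theta+b=2q_e. \tag{19}$$

Relations (10) and (7) give

$$S\Big(b+\frac\theta2\Big)\le\frac{m(S)-m(-S)}2\le\sqrt{1-q_e^2}. \tag{20}$$

Combining (19) and (20), we obtain

$$(\theta+y)^2+S^2(\theta+2y)^2\le4\qquad\text{whenever }0<y\le b. \tag{21}$$

Relation (13) with $\lambda=1$ and $r_0=0$, applied to (14) and (15), gives

$$b\ge g(S),\qquad 1-b\le\frac{48}{35}S^2. \tag{22}$$

The choice $y=g(S)$ in (21) proves (16).

Next we bound $S$. Since $\theta>0$, inequality (16) implies $g(S)^2(1+4S^2)<4$. With $x=\mathrm{arsinh}(2S)$, this says

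$$x\coth x<\sqrt{4\pi/3}<2.047 .$$

The left side increases with $S$ and exceeds 2.049 at $S=1.76$. Hence $S<1.76$ and $b\ge g(1.76)>1/2$.

For the upper bound on $\theta$, suppose first that $\theta\le0.8$. Then

$$4(1-\theta)(1+\theta)^2-\Big[4-\big(\theta+\tfrac12\big)^2\Big]=\tfrac14+\theta(5-3\theta-4\theta^2)>0 .$$

Thus (21) with $y=1/2$ gives $S^2\le4(1-\theta)$, as required.

Suppose now that $\theta>0.8$. With $y=1/2$, (21) gives $S^2\le2.31/3.24$, so $S<0.85$ and $b\ge g(0.85)>0.74$. With $y=0.74$, it gives $S^2\le1.6284/5.1984$, so $S<0.56$ and $b\ge g(0.56)>0.84$. If $\theta\le0.92$, then $S^2/4<0.08\le1-\theta$. If $\theta>0.92$, then $b+\theta/2>1.3$, and (19), (20) and (22) give

$$1.69\,S^2\le2(1-q_e)=(1-\theta)+(1-b)\le1-\theta+\frac{48}{35}S^2 .$$

Since $1.69-48/35>1/4$, we have $\theta\le1-S^2/4$ in every case.

For the lower bound on $\theta$, put $a=|u|$ and $\kappa=j/a$, with $\kappa=0$ where $a=0$. Then

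$$\|a_T\|^2+\|\kappa\|^2\le1,\qquad \|\rho\|_\infty\le\|a\|\|a_T\|\le1,\qquad q=-\sqrt{12}\int Maa_T\,dT\le\|a_T\| .$$

It follows from (9) that

$$|q'|\le4\sqrt3\,\|\rho\|_\infty\|a_T\|\|\kappa\|\le4\sqrt3\,\sqrt{1-q^2}\le4\sqrt3\,\sqrt{2(1-q)} .$$

The function $\sqrt{2(1-q)}$ is therefore Lipschitz with constant $4\sqrt3$. We compare each $r$ with the nearer end of $[-S,S]$, average over $r$, and apply the Cauchy-Schwarz inequality:

$$\sqrt{2(1-q_e)}\le\sqrt{2(1-b)}+2\sqrt3\,S .$$

Then (19) and (22) give

$$1-\theta=2(1-q_e)-(1-b)\le(1-b)+4\sqrt{6(1-b)}\,S+12S^2\le25S^2,$$

which completes the proof of (17).

Because $0<\theta<1$, we have $1-4(1-\theta)\le\theta^4\le\theta$. Hence $1-100S^2\le\theta^4\le1-S^2/4$. Substituting $\theta^4=R^2$ and $S=RS_0$ gives (18), and Result 1 is proved.

Equation (18) shows that $1-R$ is exactly of order $S_0^2$ for weak maps, and that $R$ is exactly of order $1/S_0$ for strong maps. For a given pulse, (16) is sharper than the simple form (17). At $S=0.5$, $1$ and $1.5$, it shows that the energy enhancement exceeds $1.36$, $3.1$ and $12$, respectively.

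The bound on $S$ can be compared with the Gaussian approximation [5,6], which amounts to inserting (14) into (19). In that approximation $\theta$ vanishes at the critical strength $S\approx1.66$. The rigorous bound 1.76 is about 6% above this value.

Inequality (21) also gives a rigorous use for a trained network such as that of [10]. Rescale any nonzero output pulse $\chi\in H^1$ so that $\|\chi\|=\|\chi'\|=1$. By (13), $y=\langle q_\chi\rangle$ is admissible in (21). The output thus yields an upper bound on the true jitter at strength $S$, whether or not the training has converged.

### B. Influence of Loss and Amplifier Location

The amplifier location $z_a$ enters (4) only through the power profile $\gamma$. In a lossless line it therefore has no effect in the path-averaged limit. The dependence on location reported in [7,10] must come from loss or from the finite map period.

With loss, the density $w$ is no longer uniform and (19) is not available. Relations (7), (10) and (13) still hold. Let $\Delta$ be the standard deviation of $w$, in the original variable $r$.

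**Result 2.** *For every map and power profile in (1), and every ground state,*

$$\sqrt{\frac3{4\pi\Delta}}-\frac{\sqrt3\,\bar\sigma}{2N\Delta}\le\beta\le\sqrt{\frac{16\pi\Delta}3}\;\|w\|_\infty . \tag{23}$$

*In particular, $R\le64\pi\|w\|_\infty^2\Delta\,\bar\sigma^2/N^2$.*

After scaling, the density is at most $\|w\|_\infty/\beta^2$ and its standard deviation is $\beta^2\Delta$. Since $m'\ge0$ and $|m|\le1$, relation (10) gives

$$b\le\langle m'\rangle\le\frac{2\|w\|_\infty}{\beta^2}. \tag{24}$$

In (13) we take the Gaussian, with $r_0=\langle r\rangle$ and $\lambda^2=1/(2\beta^2\Delta)$. The expression (14) is convex in $r^2$, so Jensen's inequality gives

$$b\ge\frac c{2\beta\sqrt\Delta}+\frac\theta2\Big(1-\frac1{2\beta^2\Delta}\Big). \tag{25}$$

The lower bound in (23) follows from (25), $b\le1$ and $\theta/\beta=\sqrt{12}\,\bar\sigma/N$.

If $2\beta^2\Delta\ge1$, the last term of (25) is nonnegative. Then (24) gives $\beta\le4\|w\|_\infty\sqrt\Delta/c$, which is the upper bound in (23). If $2\beta^2\Delta<1$, we use $12\|w\|_\infty^2\Delta^2\ge1$, which holds because the uniform density has the least variance for a given maximum. Then $\beta^2<1/(2\Delta)\le6\|w\|_\infty^2\Delta$, and the upper bound holds again. The bound on $R$ follows from (5), and Result 2 is proved.

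For a lossy two-step map we have $\Delta\le s$ and $\|w\|_\infty\le\gamma_{\max}/(2s)$. With uniform loss and amplifier power gain $G_a$, the peak of the profile is $\gamma_{\max}=G_a\ln G_a/(G_a-1)$ for every amplifier location. Hence, wherever the amplifiers are placed,

$$R\le\frac{4\pi\gamma_{\max}^2}{3S_0}. \tag{26}$$

For a fixed map and power profile, the lower bound in (23) gives $\liminf_{S_0\to\infty}S_0R\ge3/(4\pi)$. The order $1/S_0$ in (26) is therefore exact.

## IV. Conclusions

We have proved that, in the path-averaged limit and to first order in the noise, a lossless two-step DMS always has less long-distance jitter than the ordinary soliton system with the same mean dispersion. This holds whether the pulses are compared at equal energy or at equal bandwidth. The numerical conclusion of [3,10] thereby becomes a two-sided law, equation (18), valid for every ground state at every map strength. The same argument proves the energy enhancement observed in [2] and bounds the critical strength.

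For lossy lines and general maps, we have proved a reduction of exact order $1/S_0$ under strong management, for any amplifier location. Whether $R<1$ holds at every strength for such lines, and whether it holds for excited solitons, is not settled here.
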